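\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\Bes}[3]{\dot B^{#1}_{#2,#3}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\title[Rough Calder\'on solutions by truncation of the heat flow]{Rough Calder\'on solutions and the Navier--Stokes singular set by truncation of the heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Popkin proved that divergence-free data in the supercritical spaces $\Bes{s}{q}{\infty}(\R^3)$, with $2<q<\infty$ and $-1+\frac2q<s<\min(-1+\frac3q,0)$, generate global suitable weak solutions of the Navier--Stokes equations. He also showed that a Type-I Besov bound $M$ along a sequence of times allows at most $CM^{6q-9}$ singular points at the first blow-up time.

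We give short proofs of both theorems. The data are split by one explicit formula: we cut the heat extension at a time-dependent height and integrate the upper part against $\curl\curl e^{t\Delta}$. This replaces the Littlewood--Paley decompositions and Besov interpolation of the earlier argument, and the rest of the proof uses only classical tools. The bound on the number of singular points improves to $CM^{3q/2}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the Navier--Stokes equations on $\R^3$,
\begin{equation}\label{NSE}\tag{NSE}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla\pi=0,\qquad \dv u=0.
\end{equation}
They are invariant under the rescaling
\begin{equation}\label{scaling}
u_\lambda(x,t)=\lambda u(\lambda x,\lambda^2t),\qquad \pi_\lambda(x,t)=\lambda^2\pi(\lambda x,\lambda^2t).
\end{equation}
Leray \cite{Leray} constructed global weak solutions for data in $L^2$, and Giga and Kato \cite{Giga,Kato} constructed global mild solutions for small data in $L^3$. Calder\'on \cite{Calderon} combined the two theories. If the datum is written as $m_0+w_0$, with $m_0$ small and $w_0\in L^2$, then $m_0$ generates a mild solution $m$, and Leray's method applies to the equation for $w=u-m$:
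\begin{equation}\label{mNSE}\tag{$m$-NSE}
\partial_tw-\Delta w+((m+w)\cdot\nabla)w+(w\cdot\nabla)m+\nabla\tilde\pi=0,\qquad \dv w=0.
\end{equation}
Popkin \cite{Popkin} used this scheme in Besov spaces of negative regularity to address two questions.
\begin{enumerate}
\item[\textbf{(Q1)}] How rough can the data of a global suitable weak solution be?
\item[\textbf{(Q2)}] How many singular points can appear at a first blow-up time if a scale-invariant quantity stays bounded?
\end{enumerate}
Our purpose is to obtain his two answers by a simpler route.

\subsection{Statement of results}
The first result is Theorem A of \cite{Popkin}. The notions of solution are recalled in Section \ref{prelim}.

\begin{MainTheorem}\label{thmA}
Let $2<q<\infty$ and $-1+\frac2q<s<\min(-1+\frac3q,0)$. There are $p\in(\max(q,3),\infty)$ and $\delta\in(0,1-\frac3p)$, determined by $q$ and $s$, with the following property. Every divergence-free $u_0\in\Bes sq\infty(\R^3)$ is the sum of divergence-free fields
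\[
m_0\in\Bes{-1+\frac3p+\delta}{p}{p}\cap\Bes sq\infty,\qquad w_0\in L^2\cap\Bes sq\infty,
\]
and \eqref{NSE} has a suitable weak solution $(u,\pi)$ on $\R^3\times(0,\infty)$ of the form $u=m+w$, where:
\begin{enumerate}
\item[(a)] $m\in L^\infty_{loc}((0,\infty);L^p\cap L^\infty)$ is a global mild solution with datum $m_0$, and
\[
\sup_{t>0}\Big(t^{\frac12}\|m(t)\|_\infty+t^{\frac12(1-\frac3p)}\|m(t)\|_p+t^{\frac12(1-\frac3p-\delta)}\|m(t)\|_p\Big)<\infty.
\]
\item[(b)] $w\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)$, and
\begin{enumerate}
\item[(i)] $w(t)\to w_0$ in $L^2$ as $t\downarrow0$;
\item[(ii)] $w$ is weakly continuous from $[0,\infty)$ to $L^2$;
\item[(iii)] for $t_1=0$ and for almost every $t_1>0$, and for every $t_2\ge t_1$,
\[
\|w(t_2)\|_2^2+2\int_{t_1}^{t_2}\|\nabla w\|_2^2\,dt\le\|w(t_1)\|_2^2+2\int_{t_1}^{t_2}\!\!\int_{\R^3}m\cdot(w\cdot\nabla)w\,dx\,dt;
\]
\item[(iv)] $w$ is a suitable weak solution of \eqref{mNSE} on $\R^3\times(0,\infty)$.
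\end{enumerate}
\end{enumerate}
\end{MainTheorem}

The second result is Theorem B of \cite{Popkin}, with a smaller exponent.

\begin{MainTheorem}\label{thmB}
Let $3<q<\infty$, $-1+\frac3q\le s<0$ and $M\ge1$. Consider a suitable Leray--Hopf solution $u$ on $\R^3\times(-1,\infty)$ whose first blow-up time is $0$. Suppose that, along some sequence $t_n\uparrow0$ in $(-1,0)$,
\begin{equation}\label{typeI}
(-t_n)^{\frac12(s+1-\frac3q)}\|u(t_n)\|_{\Bes sq\infty}\le M.
\end{equation}
Then the number of singular points of $u$ at time $0$ is at most $C_{q,s}M^{3q/2}\le C_{q,s}M^{6q-9}$.
\end{MainTheorem}

\subsection{Comparison with previous literature}

\subsubsection{Theorem \ref{thmA} and \textup{\textbf{(Q1)}}}
The overall strategy is that of Calder\'on and Popkin, and its main difficulty is the splitting of the data. Barker \cite{BarkerUniq} and Albritton \cite{Albritton} split Besov data by cutting each Littlewood--Paley block at a frequency-dependent height and then applying the Leray projector. Albritton and Barker \cite[Proposition 5.6]{AB} developed a two-stage version for $\Bes sq\infty$, and they also split time-dependent forcing terms \cite[Lemma 5.8]{AB}. Lemari\'e-Rieusset \cite{LR19} obtained a related splitting from complex and real interpolation, and he treated weighted Lebesgue data in \cite{LR25}. On the torus, Cheskidov and Hou \cite{CH} have recently characterised the data that admit weak solutions. This is a different problem from Theorem \ref{thmA}, which prescribes a decomposition and energy inequalities.

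The proof in \cite{Popkin} imports the splitting of \cite{AB} and selects its parameters by a geometric argument. It then interpolates to make a critical norm small, constructs a critical mild solution, and propagates further norms along the Picard iteration.

We keep the idea of cutting at a scale-dependent height, but apply it to $U(\tau)=e^{\tau\Delta}u_0$. For divergence-free data, the classical reproducing formula of the heat semigroup reads
\[
u_0=2\int_0^\infty\curl\curl e^{\tau\Delta}U(\tau)\,d\tau .
\]
We define $w_0$ by the same integral, keeping only the values of $U(\tau)$ above a threshold. The result is a curl, so no projection is needed. Every estimate comes from the bound $\|\nabla^2e^{\tau\Delta}\|_{L^r\to L^r}\le C/\tau$, including the estimate for $r=\infty$ (Lemma \ref{split}). We have not seen this form of the splitting elsewhere.

Supercriticality then helps twice. It lets us make $u_0$ small by rescaling, and it makes $e^{t\Delta}m_0$ decay faster than the critical rate as $t\to\infty$. One contraction in one weighted space gives all of (a), together with $m\in L^2(0,\infty;L^\infty)$. The energy bound for $w$ is therefore uniform in time, whereas the bound displayed in \cite[Section 4]{Popkin} grows with the length of the time interval.

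The construction of $w$ is Leray's. In \cite{Popkin} it is quoted from \cite[Proposition 2.3]{Albritton}. We prove the case we need in the Appendix, following the same method, so that no step of Theorem \ref{thmA} rests on \cite{Popkin,AB,Albritton}.

\subsubsection{Theorem \ref{thmB} and \textup{\textbf{(Q2)}}}
Barker \cite{BarkerSing} bounded the number of singular points by $CM^{20}$ under a sequential $L^{3,\infty}$ bound; that paper also surveys the earlier results. His method is to rescale until the singular points are well separated and then to sum an $\epsilon$-regularity criterion over them. Both \cite{Popkin} and our proof follow it. The comparison with a mild solution in $L^2_tL^\infty_x$ (Lemma \ref{compare}) follows \cite{BarkerUniq}, in the form presented in \cite{LR19}.

The proof in \cite{Popkin} needs an $\epsilon$-regularity theorem of Li, Miao and Zheng for \eqref{mNSE}. We take $m$ small in $L^\infty$ and apply the ordinary Caffarelli--Kohn--Nirenberg criterion to $u$ itself. The better exponent comes from the bound $\|w_0\|_2^2\lesssim M^q$.

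\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $\|\cdot\|_r$ for the norm of $L^r(\R^3)$ and sum over repeated indices. We set $(f\otimes g)_{ij}=f_ig_j$, $(\dv F)_i=\partial_jF_{ij}$ and $Q_r(x,t)=B_r(x)\times(t-r^2,t)$. The Riesz transforms are $R_i$, and $\LP$ is the Leray projector. Suprema in time are essential suprema. Constants implicit in $\lesssim$ depend only on $q$ and $s$.

\subsection{Besov spaces}
We use homogeneous Besov spaces only through their heat characterisation \cite[Theorem 2.34]{BCD}. For $\sigma<0$ and $1\le p,r\le\infty$,
\begin{equation}\label{heat}
\|f\|_{\Bes\sigma pr}\sim\big\|\,t^{-\sigma/2}\|e^{t\Delta}f\|_p\,\big\|_{L^r((0,\infty),\,dt/t)} .
\end{equation}
This holds for all $f$ in the vector space $\mathcal S_h'$ of \cite{BCD}, which contains $L^2$ and these Besov spaces. We take the right-hand side as the norm. Then
\begin{equation}\label{normscale}
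\|\lambda f(\lambda\,\cdot)\|_{\Bes sq\infty}=\lambda^{s+1-\frac3q}\|f\|_{\Bes sq\infty}.
\end{equation}

\subsection{Mild solutions and the Stokes system}
A \emph{mild solution} with datum $m_0$ is a solution of
\[
m=e^{t\Delta}m_0+B(m,m),\qquad B(f,g)(t)=-\int_0^te^{(t-\tau)\Delta}\LP\dv(f\otimes g)(\tau)\,d\tau .
\]
Its pressure is $\pi_m=R_iR_j(m_im_j)$. Bounded mild solutions are smooth after the initial time \cite[Section 4]{KNSS}. The Oseen kernel bounds \cite[Chapter 11]{LR02} give
\begin{equation}\label{oseen}
\|e^{t\Delta}\LP\dv F\|_r\le Ct^{-\frac12-\frac32(\frac1l-\frac1r)}\|F\|_l,\qquad 1\le l\le r\le\infty.
\end{equation}
We use the contraction principle in its usual form. If $\|B(f,g)\|\le K\|f\|\|g\|$ in a Banach space and $4K\|y\|<1$, then $x=y+B(x,x)$ has a solution with $\|x\|\le2\|y\|$.

Let $w_0\in L^2$ be divergence-free and let $F\in L^2(\R^3\times(0,T))$. The Stokes system
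\begin{equation}\label{stokes}
\partial_tw-\Delta w+\LP\dv F=0,\qquad w(0)=w_0,
\end{equation}
has exactly one weakly continuous solution in $L^\infty(0,T;L^2)$, given by Duhamel's formula. It lies in $C([0,T];L^2)\cap L^2(0,T;H^1)$, has $\partial_tw\in L^2(0,T;H^{-1})$, and satisfies
\begin{equation}\label{identity}
\frac d{dt}\|w\|_2^2+2\|\nabla w\|_2^2=2\int_{\R^3}F_{ij}\partial_jw_i\,dx .
\end{equation}
See \cite[Chapter IV]{Sohr}. Both theorems use the following consequence.

\begin{Lemma}\label{energy}
Let $w$ solve \eqref{stokes} with $F=w\otimes b+m\otimes z$, where $b,m\in L^2(0,T;L^\infty)$, $\dv b=0$ and $\|z(t)\|_2\le\|w(t)\|_2$. Then
\begin{equation}\label{gronwall}
\|w(t)\|_2^2+\int_0^t\|\nabla w\|_2^2\,d\tau\le\|w_0\|_2^2\exp\Big(\int_0^t\|m\|_\infty^2\,d\tau\Big).
\end{equation}
\end{Lemma}

\begin{proof}
In \eqref{identity}, the term $w\otimes b$ contributes $\int b\cdot\nabla|w|^2=0$. The term $m\otimes z$ contributes at most $\|m\|_\infty^2\|w\|_2^2+\|\nabla w\|_2^2$. Apply Gronwall's inequality.
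\end{proof}

\subsection{Suitable weak solutions}

\begin{Definition}\label{suitable}
Let $m$ be smooth and divergence-free. A distributional solution $(w,\tilde\pi)$ of \eqref{mNSE} is \emph{suitable} if $w\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $\tilde\pi\in L^{3/2}_{t,x}$ locally, and if, as distributions,
\begin{equation}\label{LEI}
(\partial_t-\Delta)|w|^2+2|\nabla w|^2+\dv\big(|w|^2(m+w)+2\tilde\pi w\big)+2w\cdot(w\cdot\nabla)m\le0 .
\end{equation}
The case $m=0$ defines suitable weak solutions of \eqref{NSE}.
\end{Definition}

Integrating by parts in the last term and cutting off in time turns \eqref{LEI} into the inequality of \cite[Definition 2.8]{Popkin}. The integrability conditions there have to be read locally on unbounded domains, since $u$ generally has infinite energy. That definition also asks for $m$ to lie in a subcritical Serrin class, which we check in Section \ref{secA}.

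\begin{Proposition}\label{leray}
Let $3<p<\infty$ and let $m\in L^2(0,\infty;L^\infty)\cap L^\infty_{loc}((0,\infty);L^p\cap L^\infty)$ be a mild solution. For every divergence-free $w_0\in L^2$ there is a pair $(w,\tilde\pi)$ satisfying part \textup{(b)} of Theorem \ref{thmA}. Moreover, $(m+w,\pi_m+\tilde\pi)$ is a suitable weak solution of \eqref{NSE} on $\R^3\times(0,\infty)$.
\end{Proposition}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{The singular set}
A Leray--Hopf solution $u$ is a weakly $L^2$-continuous solution of \eqref{NSE} in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ that obeys the energy inequality. Its pressure is $R_iR_j(u_iu_j)$. A point $(x,t)$ is \emph{singular} if $u$ is unbounded on $Q_r(x,t)$ for all small $r$.

\begin{Theorem}[\cite{CKN,Lin}]\label{CKN}
There are absolute constants $\epsilon_0,C>0$ such that every suitable weak solution of \eqref{NSE} on $Q_r(x,t)$ with
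\[
\int_{Q_r(x,t)}|u|^3+|\pi|^{3/2}\le\epsilon_0r^2
\]
satisfies $|u|\le C/r$ on $Q_{r/2}(x,t)$.
\end{Theorem}

As in \cite{BarkerSing}, the hypothesis in Theorem \ref{thmB} that $0$ is the first blow-up time gives $u\in L^\infty_{loc}((-1,0);L^\infty)$, and this is all we use of it.\footnote{If $u$ is only assumed to be smooth on $\R^3\times(-1,0)$, the same bound follows by applying Theorem \ref{CKN} outside a large ball.}

\section{Calder\'on-type splitting by truncation of the heat flow}

Let $2<q<\infty$ and $-1+\frac2q<s<0$. The lower bound on $s$ says exactly that we can choose $\alpha=\alpha(q,s)$ with
\begin{equation}\label{alpha}
\frac{-sq}{2(q-2)}<\alpha<\frac12 .
\end{equation}
We fix such an $\alpha$ for the rest of the paper. Note that $0<-\frac s2<\alpha$.

\begin{Lemma}\label{split}
Let $u_0$ be divergence-free with $\|u_0\|_{\Bes sq\infty}\le M$, and let $a>0$. Then $u_0=m_0+w_0$, where $m_0$ and $w_0$ are divergence-free and
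\begin{align}
\|w_0\|_2^2&\lesssim a^{2-q}M^q,\label{s1}\\
\|e^{t\Delta}m_0\|_q&\lesssim Mt^{s/2}\qquad(t>0),\label{s2}\\
\|e^{t\Delta}m_0\|_\infty&\lesssim at^{-\alpha}\qquad\ \ (0<t\le1).\label{s3}
\end{align}
In particular, $m_0,w_0\in\Bes sq\infty$.
\end{Lemma}

\begin{proof}
Put $U(\tau)=e^{\tau\Delta}u_0$, so that $\|U(\tau)\|_q\le M\tau^{s/2}$. Write $U=G+H$, where
\[
H=U\,\mathbf 1_{\{|U|>h(\tau)\}},\qquad h(\tau)=a\big(\tau^{-\alpha}+\tau^{s/2}\big),
\]
and define
\[
w_0=2\int_0^\infty\curl\curl e^{\tau\Delta}H(\tau)\,d\tau,\qquad m_0=u_0-w_0 .
\]
Young's inequality gives $\|\curl\curl e^{\tau\Delta}f\|_r\lesssim\tau^{-1}\|f\|_r$ for $1\le r\le\infty$. Since $|H|^2\le h^{2-q}|U|^q$,
\[
\|H(\tau)\|_2^2\le a^{2-q}M^q\min\big(\tau^{\alpha(q-2)+sq/2},\,\tau^{s}\big).
\]
The first exponent is positive by \eqref{alpha}, and the second is negative. Hence $\|H(\tau)\|_2$ is integrable against $d\tau/\tau$. The integral defining $w_0$ therefore converges in $L^2$ and satisfies \eqref{s1}. It is divergence-free because its integrand is.

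On divergence-free fields $\curl\curl=-\Delta$, so
\[
U(t)=-\int_0^\infty\partial_\tau\big[U(t+2\tau)\big]\,d\tau=2\int_0^\infty\curl\curl e^{(t+\tau)\Delta}U(\tau)\,d\tau ,
\]
with convergence in $L^q$. Subtracting $e^{t\Delta}w_0$ replaces $U(\tau)$ by $G(\tau)$ in the last integral. Thus
\[
\|e^{t\Delta}m_0\|_r\lesssim\int_0^\infty\frac{\|G(\tau)\|_r}{t+\tau}\,d\tau,\qquad r\in\{q,\infty\}.
\]
Now $\|G(\tau)\|_q\le M\tau^{s/2}$ and $\|G(\tau)\|_\infty\le h(\tau)$, while
\[
\int_0^\infty\frac{\tau^{-\gamma}}{t+\tau}\,d\tau=C_\gamma t^{-\gamma}\qquad(0<\gamma<1).
\]
This proves \eqref{s2}, and also $\|e^{t\Delta}m_0\|_\infty\lesssim h(t)$, which implies \eqref{s3}.
\end{proof}

\section{Global existence for supercritical Besov data}\label{secA}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\kappa=-1+\frac3q-s>0$. Fix $p\in(\max(q,6),\infty)$ with $\frac3p<1-2\alpha$, and then $\delta$ with
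\[
0<\delta<\min\Big(\kappa,\ \frac6p,\ 1-2\alpha-\frac3p\Big).
\]
The conclusions of the theorem are invariant under \eqref{scaling}, which multiplies $\|u_0\|_{\Bes sq\infty}$ by $\lambda^{-\kappa}$. We may therefore assume that $\|u_0\|_{\Bes sq\infty}\le M$, with $M>0$ as small as we wish.

\medskip\noindent\textbf{Step 1: the data.}
Apply Lemma \ref{split} with $a=M$, and let $r\in\{p,\infty\}$. For $t\le1$ we combine \eqref{s2} and \eqref{s3} by H\"older's inequality. For $t\ge1$ we combine \eqref{s2} with the $L^q$--$L^r$ bound for $e^{t\Delta/2}$. This gives
\begin{equation}\label{linear}
\|e^{t\Delta}m_0\|_r\lesssim
\begin{cases}
Mt^{-\alpha},&t\le1,\\
Mt^{-\frac12(1-\frac3r+\kappa)},&t\ge1.
\end{cases}
\end{equation}
So $t^{\frac12(1-\frac3p-\delta)}\|e^{t\Delta}m_0\|_p$ decays like a power of $t$ at both $0$ and $\infty$. By \eqref{heat}, $m_0\in\Bes{-1+3/p+\delta}{p}{p}$. The choice of $\delta$ also turns \eqref{linear} into
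\begin{equation}\label{linear2}
\|e^{t\Delta}m_0\|_r\lesssim M\omega_r(t),\qquad\text{where}\quad\omega_r(t)=t^{-\frac12(1-\frac3r)}\min(t,t^{-1})^{\delta/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: the mild solution.}
Let $X$ be the Banach space with norm $\|f\|_X=\sup_{t>0}\|f(t)\|_p/\omega_p(t)$. For either sign we have $\omega_p(\tau)^2\le\tau^{-1+\frac3p\pm\frac\delta2}$. By \eqref{oseen} with $l=p/2$,
\[
\|B(f,g)(t)\|_r\lesssim\|f\|_X\|g\|_X\int_0^t(t-\tau)^{-\frac12-\frac3p+\frac3{2r}}\,\tau^{-1+\frac3p\pm\frac\delta2}\,d\tau .
\]
The integral converges because $p>6$ and $\delta<\frac6p$, and it equals $Ct^{-\frac12(1-\frac3r)\pm\frac\delta2}$. Choosing the better sign, we get
\begin{equation}\label{bilinear}
\|B(f,g)(t)\|_r\lesssim\omega_r(t)\|f\|_X\|g\|_X,\qquad r\in\{p,\infty\}.
\end{equation}
For small $M$, the case $r=p$ of \eqref{linear2} and \eqref{bilinear} yields a global mild solution with $\|m\|_X\lesssim M$. The case $r=\infty$ then gives $\|m(t)\|_\infty\lesssim M\omega_\infty(t)$. Since $\min(t,t^{-1})\le\min(1,t)$, these two bounds contain (a).

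\medskip\noindent\textbf{Step 3: the energy part.}
The weight $\omega_\infty$ lies in $L^l(0,\infty)$ for $2\le l<\frac2{1-\delta}$, so $m\in L^l(0,\infty;L^\infty)$ for these $l$. Taking $l>2$ gives the subcritical Serrin condition mentioned after Definition \ref{suitable}. Taking $l=2$ allows us to apply Proposition \ref{leray}, which gives (b) and the suitability of $u=m+w$.
\end{proof}

\section{Counting the singular points}

\subsection{Splitting a solution before its blow-up time}

\begin{Lemma}\label{compare}
Let $v\in L^\infty(0,1;L^2)$ be a weakly continuous solution of \eqref{NSE} that is bounded on $\R^3\times(0,T)$ for each $T<1$. Suppose that $\|v(0)\|_{\Bes sq\infty}\le M$. If $a>0$ is small enough, depending only on $q$ and $s$, then $v=m+w$ on $\R^3\times(0,1)$ with
\[
\|m(t)\|_\infty\lesssim at^{-\alpha},\qquad \sup_{0<t<1}\|w(t)\|_2^2+\int_0^1\|\nabla w\|_2^2\,dt\lesssim a^{2-q}M^q .
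\]
\end{Lemma}

\begin{proof}
Write $v(0)=m_0+w_0$ as in Lemma \ref{split}, and note that $m_0\in L^2$. Set
\[
\|f\|_Y=\sup_{0<t<1}\big(t^\alpha\|f(t)\|_\infty+\eta\|f(t)\|_2\big),\qquad\eta=\frac a{1+\|m_0\|_2}.
\]
Then $\|e^{t\Delta}m_0\|_Y\lesssim a$ by \eqref{s3}. Using \eqref{oseen} with $l=r\in\{2,\infty\}$, and estimating $f$ in $L^\infty$, we find
\[
t^\alpha\|B(f,g)(t)\|_\infty+\eta\|B(f,g)(t)\|_2\lesssim t^{\frac12-\alpha}\|f\|_Y\|g\|_Y ,
\]
with a constant independent of $\eta$. For small $a$ we obtain a mild solution $m$ on $(0,1)$ with datum $m_0$ and $\|m\|_Y\lesssim a$. As $2\alpha<1$, we have $\int_0^1\|m\|_\infty^2\,dt\lesssim1$.

For $T<1$, both $v\otimes v$ and $m\otimes m$ lie in $L^2(\R^3\times(0,T))$. Hence $w=v-m$ is the solution of \eqref{stokes} with $F=w\otimes v+m\otimes w$. Lemma \ref{energy} and \eqref{s1} give the bound on $w$, uniformly in $T$.
\end{proof}

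\subsection{Proof of Theorem \ref{thmB}}

\begin{proof}
Let $(x_1,0),\dots,(x_N,0)$ be distinct singular points. Take $n$ so large that $\lambda=\sqrt{-t_n}$ is smaller than all the distances between them, and set
\[
v(x,t)=\lambda u(\lambda x,t_n+\lambda^2t),\qquad\pi=R_iR_j(v_iv_j).
\]
The points $(x_k/\lambda,1)$ are singular for $v$, and the cylinders $Q^k=Q_{1/2}(x_k/\lambda,1)$ are disjoint. By \eqref{normscale} and \eqref{typeI}, $\|v(0)\|_{\Bes sq\infty}\lesssim M$. Write $v=m+w$ as in Lemma \ref{compare}, with $a$ still to be chosen. For $\frac34<t<1$ we have $|m|\le b:=C_{q,s}a$.

Let $A=\{|w|\le b\}$. Then $|v|\le2b$ on $A$ and $|v|\le2|w|$ off $A$. Accordingly, split the pressure as
\[
\pi=\pi_1+\pi_2,\qquad\pi_1=R_iR_j(\mathbf 1_Av_iv_j).
\]
The operators $R_iR_j$ are bounded from $L^\infty$ to $BMO$ and on $L^{3/2}$, so
\[
\|\pi_1(t)\|_{BMO}\le Cb^2,\qquad\|\pi_2(t)\|_{3/2}^{3/2}\le C\|w(t)\|_3^3 .
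\]
Let $c_k(t)$ be the mean of $\pi_1(t)$ over $B_{1/2}(x_k/\lambda)$. The pair $(v,\pi-c_k)$ is still suitable on $Q^k$. By Theorem \ref{CKN} and the John--Nirenberg inequality,
\[
\frac{\epsilon_0}4<\int_{Q^k}|v|^3+|\pi-c_k|^{3/2}\le C_0b^3+C_0\int_{Q^k}|w|^3+|\pi_2|^{3/2},
\]
where $C_0$ is absolute. Fix $a=a(q,s)$ so small that $C_0b^3\le\epsilon_0/8$. Summing over $k$ and using the Gagliardo--Nirenberg inequality, we conclude that
\[
N\lesssim\int_0^1\|w\|_3^3\,dt\lesssim\sup_{0<t<1}\|w(t)\|_2^{3/2}\Big(\int_0^1\|\nabla w\|_2^2\,dt\Big)^{3/4}\lesssim M^{3q/2}.
\]
Finally, $M^{3q/2}\le M^{6q-9}$ because $M\ge1$ and $q>3$.
\end{proof}

\section{Appendix: Leray's construction with a drift}

\begin{proof}[Proof of Proposition \ref{leray}]
\textbf{Step 1: regularisation.}
Let $J_n$ be a standard mollifier in $x$ at scale $1/n$. We solve \eqref{stokes} for $w_n$ with
\[
F=F_n(w_n):=w_n\otimes(m+J_nw_n)+m\otimes J_nw_n .
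\]
At each time,
\[
\|F_n(f)-F_n(g)\|_2\le\big(2\|m\|_\infty+C_n\|f\|_2+C_n\|g\|_2\big)\|f-g\|_2 .
\]
By \eqref{identity}, the problem started at time $t_0$ is solved by contraction in $C([t_0,t_0+h];L^2)$ once
\[
\|m\|_{L^2(t_0,t_0+h;L^\infty)}+C_nh^{1/2}\|w_n(t_0)\|_2
\]
is small. Lemma \ref{energy} shows that $w_n$ satisfies \eqref{gronwall}. Hence $w_n$ is global, and it is bounded in $L^\infty(0,\infty;L^2)\cap L^2(0,\infty;\dot H^1)\subset L^{10/3}_{t,x}$ uniformly in $n$.

Put $b_n=m+J_nw_n$, $u_n=m+w_n$ and $\pi_n=R_iR_j(F_n)_{ij}$. Then
\begin{align}
\partial_tw_n-\Delta w_n+(b_n\cdot\nabla)w_n+(J_nw_n\cdot\nabla)m+\nabla\pi_n&=0,\label{wn}\\
\partial_tu_n-\Delta u_n+(b_n\cdot\nabla)u_n+\nabla(\pi_m+\pi_n)&=0.\label{un}
\end{align}

\medskip\noindent\textbf{Step 2: the limit.}
The tensors $w_n\otimes J_nw_n$ are bounded in $L^{5/3}_{t,x}$, and the rest of $F_n$ is bounded in $L^2_{t,x}$. So $\pi_n$ is bounded in $L^{5/3}_{t,x}+L^2_{t,x}$, and $\partial_tw_n$ is bounded in $L^{5/3}(0,T;W^{-1,5/3}(B_R))$ for all $T$ and $R$. The Aubin--Lions and Arzel\`a--Ascoli theorems give a subsequence and a weakly continuous $w:[0,\infty)\to L^2$ such that
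\begin{gather*}
w_n(t)\rightharpoonup w(t)\ \text{in }L^2\text{ for every }t\ge0,\qquad\nabla w_n\rightharpoonup\nabla w\ \text{in }L^2_{t,x},\\
w_n\to w\ \text{ and }\ J_nw_n\to w\quad\text{in }L^3(B_R\times(0,T))\text{ for all }T,R.
\end{gather*}
By weak continuity of the Riesz transforms, $\pi_n$ converges weakly in $L^{3/2}(B_R\times(0,T))$ to $\tilde\pi=R_iR_j(w_iw_j+2m_iw_j)$.

Thus $(w,\tilde\pi)$ solves \eqref{mNSE}, satisfies (ii), and inherits \eqref{gronwall}. This gives the energy class in (b). It also gives $\limsup_{t\downarrow0}\|w(t)\|_2\le\|w_0\|_2$, which together with (ii) proves (i).

\medskip\noindent\textbf{Step 3: the local energy inequalities.}
Let $0\le\phi\in C_c^\infty(\R^3\times(0,\infty))$, and recall that $m$ is smooth near the support of $\phi$. Locally, $w_n$ and $u_n$ lie in $L^2_tH^1_x$, their time derivatives lie in $L^2_tH^{-1}_x$, the pressures lie in $L^2_{t,x}$, and $b_n$ is bounded. We may therefore test \eqref{wn} with $2\phi w_n$ and \eqref{un} with $2\phi u_n$.

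In the two resulting identities, the terms $\int\phi|\nabla w_n|^2$ and $\int\phi|\nabla u_n|^2$ are weakly lower semicontinuous. All the other terms converge by Step 2. The first identity yields \eqref{LEI}, which is (iv). The second yields the local energy inequality for $(m+w,\pi_m+\tilde\pi)$.

\medskip\noindent\textbf{Step 4: the global energy inequality.}
Test \eqref{LEI} with $\theta(t)\chi(x/R)$, where $\theta\in C_c^\infty(0,\infty)$ and $\chi\in C_c^\infty(\R^3)$ are nonnegative and $\chi=1$ near $0$. Integrate by parts in the last term. The functions $|w|^2$, $|w|^3$, $|m||w|^2$ and $|\tilde\pi||w|$ are integrable on $\R^3\times(0,T)$, so every term containing a derivative of $\chi$ vanishes as $R\to\infty$. It follows that
\[
e(t)=\|w(t)\|_2^2+2\int_0^t\|\nabla w\|_2^2\,d\tau-2\int_0^t\!\!\int_{\R^3}m\cdot(w\cdot\nabla)w\,dx\,d\tau
\]
satisfies $e'\le0$ in the sense of distributions. Hence $e$ is nonincreasing on the complement of a null set $Z\subset(0,\infty)$.

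By (ii), $e$ is lower semicontinuous. Approximating $t_2$ from the right by times outside $Z$ gives $e(t_2)\le e(t_1)$ whenever $0<t_1\le t_2$ and $t_1\notin Z$. By (i), $e$ is continuous at $0$, so the inequality also holds for $t_1=0$. This proves (iii).
\end{proof}

\end{document}
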